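\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{constr}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\WSm}{\mathrm{WSm}}
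\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\bs}{\blacksquare}
\newcommand{\un}{\mathbf{1}}
\newcommand{\LA}{L_{\A^1}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Solid rigidity before and after localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruimy, Tubach and Wolf proved that solid sheaves on a scheme are equivalent to a localization of the solidification of pro-étale motives, provided that the primes occurring in the coefficients are invertible. They expected the localization to be unnecessary. We settle this question for every qcqs scheme and every solid $\Zh$-algebra, with no hypothesis on residue characteristics. Solid sheaves prime to the characteristic are always equivalent to the localized category, and they always embed fully faithfully into the unlocalized one. This embedding is an equivalence exactly when the coefficients are torsion away from the characteristic. The expectation therefore fails for $\Z_\ell$ and $\Q_\ell$ over every nonempty $\Z[1/\ell]$-scheme. In fact, over a noetherian base of finite dimension, the unlocalized category with $\Zh$-coefficients detects every nonzero étale motive.
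\end{abstract}
\tableofcontents

\section*{Introduction}
\subsection*{Rigidity for pro-étale motives}
Étale motives with finite coefficients invertible on the base are the same as complexes of sheaves on the small étale site. This is the rigidity theorem of Suslin and Voevodsky \cite{SV}, extended to general bases in \cite{Ayo,CD16,Bac,BH}. Ruimy, Tubach and Wolf \cite{RTW} have proposed a version for topological coefficient rings such as $\Z_\ell$ or $\Q_\ell$. For a quasi-compact and quasi-separated (qcqs) scheme $X$ and a solid $\Zh$-algebra $\Lambda$, they construct functors
\[
\D(X,\Lambda)^\bs\xrightarrow{\ \iota\ }\D^{\A^1}(\WSm_X,\Lambda)^\bs\xrightarrow{\ \Sigma^\infty\ }\D^{\A^1,\Gm}(\WSm_X,\Lambda)^\bs .
\]
The first category consists of solid sheaves, in the spirit of \cite[Chapter~VII]{FS}. The other two are the solidifications of the effective and the stable category of pro-étale motives. Forcing the motivic Tate twist to agree with the étale one produces localizations $\DM^\eff(X,\Lambda)^\bs$ and $\DM(X,\Lambda)^\bs$ of these two categories. The main theorem of \cite{RTW} (Theorem~3.3.7 and Proposition~3.3.9) says that both localizations are equivalent to $\D(X,\Lambda)^\bs$, if $\Lambda$ is an algebra over $\Zh_\pcal=\prod_{\ell\in\pcal}\Z_\ell$ for a set $\pcal$ of primes invertible on $X$.

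The introduction of \cite{RTW} states the expectation that $\Sigma^\infty\iota$ is itself an equivalence, and names the completeness of the unit of its target as the obstacle to a proof. The expectation is proved there for torsion coefficients, and $\iota$ is shown to be fully faithful. We determine what holds without the localization, and we remove the hypothesis on $\pcal$.

\subsection*{Solid sheaves prime to the characteristic}
A prime $\ell$ should contribute only where it is invertible. Write $j_\ell\colon X[1/\ell]\to X$ for the open immersion and put
\[I=\prod_\ell j_{\ell!}\Z_\ell\subseteq\Zh .\]
This is a flat idempotent ideal for the solid tensor product. We call a solid complex $L$ \emph{prime to the characteristic} if $I\otimes L\to L$ is an equivalence, and we write $\D(X,\Lambda)^\bs_\circ$ for the category of such complexes. Under the hypothesis of \cite{RTW}, it is all of $\D(X,\Lambda)^\bs$. The definition also covers cases such as $X=\Spec\Z$ and $\Lambda=\Zh$, where no prime is invertible.

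\subsection*{The rigidity theorem}
For a prime $p$, let $\Lambda^{(p)}$ be the factor of $\Lambda$ corresponding to $\prod_{\ell\neq p}\Z_\ell$. Put $\Lambda^{(0)}=\Lambda$.

\begin{introthm}\label{A}
\textup{(Theorems \ref{thm:localized}, \ref{thm:ff} and \ref{thm:criterion})}
Let $X$ be any qcqs scheme and let $\Lambda$ be any solid $\Zh$-algebra.
\begin{enumerate}
\item The functors $\iota$ and $\Sigma^\infty$ induce equivalences
\[\D(X,\Lambda)^\bs_\circ\simeq\DM^\eff(X,\Lambda)^\bs\simeq\DM(X,\Lambda)^\bs .\]
\item Before localization, both functors
\[\D(X,\Lambda)^\bs_\circ\to\D^{\A^1}(\WSm_X,\Lambda)^\bs,\qquad \D(X,\Lambda)^\bs_\circ\to\D^{\A^1,\Gm}(\WSm_X,\Lambda)^\bs\]
are fully faithful.
\item Each of them is an equivalence if and only if, for every residue characteristic $p\geq0$ of $X$, the ring $\Lambda^{(p)}$ is killed by a positive integer.
\end{enumerate}
\end{introthm}

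In the setting of \cite{RTW}, the expected equivalence is thus always fully faithful. For $X\neq\emptyset$, it is essentially surjective only in the torsion case that was already known. It also follows that the unit with $\Z_\ell$-coefficients is not complete (Corollary~\ref{cor:complete}). The first part gives six operations on $\D(-,\Lambda)^\bs_\circ$ and an adelic realization of étale motives over all qcqs schemes (Corollary~\ref{cor:six}).

\subsection*{Voevodsky motives after solidification}
Essential surjectivity fails because solidification forgets much less than a realization does. Let $\nu^*$ be the functor from étale motives to $\D^{\A^1,\Gm}(\WSm_X,\Lambda)^\bs$, and let $\nu_*$ be its right adjoint.

\begin{introthm}\label{B}
\textup{(Theorems \ref{thm:cover} and \ref{thm:faithful}, Corollary \ref{cor:conservative})}
Let $k$ be an algebraically closed field of characteristic $p\geq0$. Assume that $\Lambda=\Lambda^{(p)}$ is a $\Q$-algebra, and let $\hcal$ be the presheaf $Y\mapsto\Gamma(Y_\proet,\Lambda)$ on smooth $k$-schemes.
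\begin{enumerate}
\item For $M\in\DM_\et(k,\Q)$, we have $\nu_*\nu^*M\simeq M\otimes\Sigma^\infty\hcal$.
\item For $M,M'\in\DM_\et(k,\Q)$ with $M'$ compact, the map
\[\Hom(M',M)\otimes_\Q\Lambda(*)\to\Hom(\nu^*M',\nu^*M)\]
is injective.
\end{enumerate}
Moreover, for every noetherian scheme $X$ of finite dimension, the functor $\nu^*\colon\DM_\et(X,\Z)\to\D^{\A^1,\Gm}(\WSm_X,\Zh)^\bs$ is conservative.
\end{introthm}

So the rational Chow groups of smooth $k$-varieties survive solidification, and so does $k^\times\otimes\Q$. The latter group has no counterpart in solid sheaves on a geometric point, and it provides our counterexample. The object $\Sigma^\infty\hcal$ is the \emph{effective cover} of the spectrum representing étale cohomology. This should be compared with Cisinski's description of $\ell$-adic sheaves of geometric origin as modules over the whole spectrum \cite{Cis}.

\subsection*{Methods and earlier work}
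Proper direct images of solid sheaves satisfy base change and the projection formula, even rationally. We deduce that the $\PP^1$-loop functor commutes with arbitrary base change already on the \emph{effective} solid category. This reduces full faithfulness to the vanishing of one object over $\Spec\Z$, and a coniveau filtration reduces it further to a computation at a point. There we use that maps to a proper scheme are $h$-locally constant, and we conclude with Voevodsky's cancellation theorem. The injectivity in Theorem~\ref{B} comes from Frobenius weights.

We take the foundations of the theory, including localization and torsion rigidity, from \cite{RTW}. The use of ambidexterity in Theorem~\ref{thm:localized} follows \cite{RTW} and \cite{CD16}. Lemma~\ref{lem:ASW} is a Witt vector form of Voevodsky's Artin--Schreier argument \cite[\S3.3]{Voe00}, and Lemma~\ref{lem:h} is a rational form of a vanishing theorem of Friedlander and Voevodsky \cite{FV}. The terminology attached to the ideal $I$ is borrowed from almost ring theory.

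\subsection*{Notations and Conventions}
Schemes are qcqs, categories are $\infty$-categories and sheaves are hypersheaves. Functors are derived and complexes are indexed cohomologically. We write $\map$ for mapping spectra and $\Hom$ for their $\pi_0$. Size issues are handled with universes, as in \cite[Remark~1.1.3]{RTW}.

Throughout, $\Lambda$ is a commutative ring in the abelian category of solid $\Zh$-modules. Since $\Zh_\pcal$ is a direct factor of $\Zh$, this includes $\Zh_\pcal$-algebras. We write $e_\ell\in\Zh$ for the idempotent cutting out $\Z_\ell$, and call $e_\ell F$ the \emph{$\ell$-part} of $F$. We abbreviate
\begin{align*}
\D(X)&=\D(X,\Zh)^\bs,&\scal(X)&=\D(\WSm_X,\Zh)^\bs,\\
\ecal(X)&=\D^{\A^1}(\WSm_X,\Zh)^\bs,&\ccal(X)&=\D^{\A^1,\Gm}(\WSm_X,\Zh)^\bs .
\end{align*}
Tensor products in these categories are the solid ones. The $\Lambda$-linear versions, written $\ecal(X,\Lambda)$ and so on, are the categories of $\Lambda$-modules.

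\section{Solid sheaves prime to the characteristic.}
This section concerns the small pro-étale site. After the recollections of \S\ref{ss:rec}, we study the ideal $I$ in \S\ref{ss:neg}. In \S\ref{ss:push} we prove the properties of direct images on which the later sections rest.

\subsection{Recollections on solid sheaves}\label{ss:rec}
A sheaf is \emph{pro-constructible} if it is a cofiltered limit of constructible torsion étale sheaves. An $X$-scheme is \emph{affine pro-étale} if it is a cofiltered limit of affine schemes étale over $X$.

\begin{rec}\label{rec:solid}
We use the following facts from \cite[\S\S1.1--1.3]{RTW}; see especially Lemma~1.2.7, Theorem~1.2.8 and Propositions~1.3.1 and~1.3.6 there.
\begin{enumerate}
\item The subcategory $\D(X)\subseteq\D(X_\proet,\Zh)$ is closed under limits, colimits and truncations. Its t-structure is left and right complete, and products are t-exact.
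\item The pro-constructible sheaves are the compact objects of the heart, and every solid sheaf is a filtered colimit of them. They form a weak Serre subcategory closed under cofiltered limits, and these limits have no higher derived functors.
\item Solidification is symmetric monoidal and right t-exact. Write $\Zh[\fcal]$ for the solidification of the free module on a sheaf of sets $\fcal$. If $U=\lim U_\alpha$ is affine pro-étale, then $\Zh[U]=\lim_{\alpha,n}\Z/n[U_\alpha]$. These objects generate $\D(X)$.
\item The functors $f^*$ and $f_*$ preserve solid complexes. The first commutes with limits, colimits and solidification, and is conservative if $f$ is surjective. The second agrees with the étale direct image on torsion étale sheaves and commutes with filtered colimits of uniformly bounded below complexes. If $f$ is proper, $f_*$ commutes with base change.
\end{enumerate}
\end{rec}

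\subsection{Negligible complexes}\label{ss:neg}
Call a solid complex \emph{pseudo-coherent} if it is bounded above and its cohomology sheaves are pro-constructible.

\begin{lem}\label{lem:pc}
Let $X$ be affine and let $G,G'\in\D(X)$ be pseudo-coherent.
\begin{enumerate}
\item The complex $G$ is the product of its $\ell$-parts.
\item The complex $G\otimes G'$ is pseudo-coherent.
\item If $V=\lim V_\beta$ is affine pro-étale, then $G\otimes\Zh[V]\simeq\lim_\beta(G\otimes\Zh[V_\beta])$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds for constructible sheaves, hence for their limits, hence for $G$ because products are t-exact.

Suppose that $G$ lies in degrees $\leq a$. The compact sheaf $\HH^a(G)$ is a quotient of some $\Zh[U]$, with $U$ affine pro-étale and $w$-contractible. The quotient map lifts to $\Zh[U][-a]\to G$, whose cone is pseudo-coherent and lies in degrees $<a$. By iteration, $G$ is approximated to any given depth by a finite extension of shifts of such sheaves. Tensor products, and cofiltered limits of pseudo-coherent complexes, are right t-exact. We may thus replace $G$ and $G'$ by sheaves of the form $\Zh[U]$. The last two claims then follow from $\Zh[U]\otimes\Zh[V]=\Zh[U\times_XV]$.
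\end{proof}

Let $i_\ell\colon X_{\F_\ell}\to X$ be the closed complement of $j_\ell$. For $n\in\Z$ set
\[I(n)=\prod_\ell\lim_r j_{\ell!}\mu_{\ell^r}^{\otimes n},\qquad I=I(0),\qquad A=\prod_\ell i_{\ell*}\Z_\ell .\]
These sheaves are pro-constructible and their formation commutes with pullback. There is an exact sequence $0\to I\to\Zh\to A\to0$.

\begin{lem}\label{lem:I}
We have $I\otimes A=0$ and $I(m)\otimes I(n)\simeq I(m+n)$. The functor $I\otimes-$ is t-exact.
\end{lem}
\begin{proof}
The pairings on $\ell$-parts define a map $I(m)\otimes I(n)\to I(m+n)$, so all claims are local on $X$. On $\ell$-parts, $I\otimes-$ is the t-exact functor $j_{\ell!}j_\ell^*$. Lemma~\ref{lem:pc} now gives the two formulas. It also shows that $I\otimes F$ lies in the heart when $F$ is pro-constructible. Filtered colimits and right completeness give t-exactness.
\end{proof}

In particular, $A$ is an idempotent algebra.

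\begin{defi}
A complex $L\in\D(X)$ is \emph{negligible} if it is an $A$-module. Equivalently $I\otimes L=0$, or again $\iHom(I,L)=0$. An \emph{almost equivalence} is a map with negligible cone. We let $\D(X)_\circ$ be the full subcategory of those $L$ with $A\otimes L=0$.
\end{defi}

Negligible complexes form a tensor ideal closed under limits, colimits, pullbacks and direct images. The functor $I\otimes-$ identifies the quotient of $\D(X)$ by this ideal with $\D(X)_\circ$.

\subsection{Direct images}\label{ss:push}

\begin{prop}\label{prop:push}
Let $f\colon Y\to X$ be a morphism of schemes.
\begin{enumerate}
\item If $f$ is proper and finitely presented, then $f_*\colon\D(Y)\to\D(X)$ commutes with colimits, and $f_*F\otimes L\to f_*(F\otimes f^*L)$ is an equivalence for all $F$ and $L$.
\item If $f$ is of finite type and $X$ is of finite type over $\Z$ or over a field, then $I\otimes f_*(-)$ commutes with colimits.
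\end{enumerate}
\end{prop}
\begin{proof}
Put $J=\Zh$ in the first case and $J=I$ in the second, and let $\Phi=J\otimes f_*(-)$. There is an integer $d$ such that, for every constructible torsion sheaf $F$, the complex $\Phi(F)$ is constructible and lies in degrees $[0,d]$. In the first case this is the finiteness theorem for proper maps \cite[XIV]{SGA4}. In the second, $\Phi(F)=j_{\ell!}j_\ell^*f_*F$ for $\ell$-primary $F$. This is constructible by \cite[Th.~finitude, 1.1]{SGA45}. A bound independent of $\ell$ comes from Gabber's affine vanishing theorem \cite[XV, 1.1.2]{ILO} and a finite affine cover.

Since negligible complexes are closed under limits, we have
\[\Phi(\lim F_\alpha)\simeq J\otimes\lim\Phi(F_\alpha).\]
So $\Phi$ sends pro-constructible sheaves to pseudo-coherent complexes in degrees $[0,d]$. By filtered colimits, it sends the whole heart to degrees $[0,d]$. By left completeness and the same formula, it sends $\D^{\leq0}$ to $\D^{\leq d+1}$. Thus $\HH^i\Phi(F)$ depends only on the truncation of $F$ in degrees $\geq i-d-2$. It follows that $\Phi$ commutes with direct sums, hence with colimits.

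For the projection formula, we may now assume that $X$ is affine and that $F=\Zh[U]$ and $L=\Zh[V]$, with $U\to Y$ and $V=\lim V_\beta\to X$ affine pro-étale. Each side is the limit of the same expression for the $V_\beta$. On the left this is Lemma~\ref{lem:pc}, and on the right it follows from $F\otimes f^*L=\Zh[U\times_XV]$. So we may assume that $V$ is étale. There is then a surjection $X'\to X$ over which $V$ is a finite disjoint union of clopen subschemes. The formula is trivial over $X'$, and we conclude by proper base change and conservativity.
\end{proof}

\begin{lem}\label{lem:A1P1}
Let $\pi\colon\A^1_X\to X$ and $q\colon\PP^1_X\to X$ be the projections.
\begin{enumerate}
\item For all $L\in\D(X)$, the map $L\to\pi_*\pi^*L$ is an almost equivalence.
\item We have $q_*\Zh\simeq\Zh\oplus I(-1)[-2]$, compatibly with base change.
\end{enumerate}
\end{lem}
\begin{proof}
The complexes satisfying the first claim are closed under shifts, cones, limits and uniformly bounded below filtered colimits. By Recollection~\ref{rec:solid}, it suffices to treat an $\ell$-primary constructible sheaf. The cone is then equal to its $\ell$-part, and it vanishes on $X[1/\ell]$ by \cite[XV, 2.2]{SGA4}. Hence it is negligible.

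Over an algebraically closed field of characteristic $\ell$, the line $\PP^1$ has no higher cohomology with coefficients in $\Z/\ell^r$. Proper base change therefore gives $q_*\Z/\ell^r=\Z/\ell^r\oplus j_{\ell!}\mu_{\ell^r}^{\otimes-1}[-2]$. Pass to the limit.
\end{proof}

\section{Solidified pro-étale motives.}
In \S\ref{ss:small} we describe $\scal(X)$ through restrictions to small sites. We use this in \S\ref{ss:A1} to compute the $\A^1$-localization. The main result is in \S\ref{ss:loop}: on $\ecal$, the $\PP^1$-loop functor commutes with every pullback.

\subsection{Restriction to small sites}\label{ss:small}
Let $T$ be the complement of $\Zh[\{\infty\}]$ in $\Zh[\PP^1]$. We write $T^m$ for its tensor powers and put $\Omega=\iHom(T,-)$.

\begin{rec}\label{rec:motives}
We use the following results of \cite{RTW}.
\begin{enumerate}
\item An object of $\WSm_X$ is, Zariski-locally, weakly étale over some $\A^n_X$ (Lemma~2.1.7). The category $\scal(X)$ is a symmetric monoidal localization of $\D_\proet(\WSm_X,\Zh)$, and $\ecal(X)\subseteq\scal(X)$ consists of the $\A^1$-invariant objects (Remark~3.2.4). The left adjoint $\LA$ is symmetric monoidal.
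\item The category $\ccal(X)$ is obtained from $\ecal(X)$ by inverting $T$. It is the category of $\Omega$-spectra in $\ecal(X)$ (proof of Proposition~3.3.9).
\item Both $\ecal$ and $\ccal$ are unstable qcqs motivic coefficient systems (Theorem~3.1.3). In particular, let $i$ be a finitely presented closed immersion with complement $j$. Then $i_*$ is fully faithful and $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofiber sequence.
\item Let $i\colon V\to Y$ be a closed immersion of smooth $X$-schemes with trivial normal bundle of rank $c$. Then $i^!(F|_Y)\simeq(\Omega^cF)|_V$ for $F\in\ecal(X)$. This is the adjoint form of purity (Theorem~2.4.5).
\end{enumerate}
\end{rec}

For a sheaf $F$ on $\WSm_X$ and a smooth $X$-scheme $Y$, let $F_Y$ be the restriction of $F$ to $Y_\proet$. Let $\rho\colon\D(X)\to\scal(X)$ be the symmetric monoidal functor denoted $\rho_\sharp^\bs$ in \cite{RTW}. It is left adjoint to $F\mapsto F_X$, and $\iota=\LA\rho$.

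\begin{lem}\label{lem:res}
An object $F$ of $\D_\proet(\WSm_X,\Zh)$ lies in $\scal(X)$ if and only if $F_Y$ is solid for every smooth $Y$. The functors $\scal(X)\to\D(Y)$ are symmetric monoidal and jointly conservative, and they commute with limits and colimits. Moreover, for $Z$ smooth over $X$ and any $f\colon X'\to X$,
\[(\rho L)_Y=L|_Y,\qquad \iHom(\Zh[Z],F)_Y=\mathrm{pr}_*F_{Y\times_XZ},\qquad (f_*G)_Y=\mathrm{pr}_*G_{Y\times_XX'} .\]
\end{lem}
\begin{proof}
Before solidification, the restriction functors have all the listed properties, since restriction commutes with sheafification. Conservativity follows from Recollection~\ref{rec:motives}(1). So it suffices to prove that $(F^\bs)_Y\simeq(F_Y)^\bs$.

Restriction $\underline{\mathrm{Sh}}_\proet(\WSm_X)\to\underline{\mathrm{Sh}}(Y_\proet)$ is a morphism of presentable condensed categories. Indeed, it preserves colimits and commutes with the functors $s_!$ attached to maps $s$ of profinite sets, these being forgetful functors between slice topoi. It also has a condensed left adjoint, given by left Kan extension. Tensor this adjunction with $\underline{\mathrm{Mod}}_{\Zh}\to\underline{\mathrm{Solid}}_{\Zh}$. By \cite[Lemma~1.4.12 and Proposition~1.4.17]{RTW}, we get an adjunction between $\D(Y)$ and $\scal(X)$ in which both functors commute with the localizations. Passing to right adjoints shows that restriction also commutes with the inclusions of solid objects.
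\end{proof}

Let $(X_\alpha)$ be a cofiltered diagram of affine schemes. By a \emph{system} we mean a family $F_\alpha\in\scal(X_\alpha)$ with coherent transition maps $F_\alpha|_{X_\beta}\to F_\beta$, which need not be invertible.

\begin{lem}\label{lem:cont}
Let $\pi_\alpha\colon X'=\lim X_\alpha\to X_\alpha$ be the projections. Let $Y=\lim Y_\alpha$ be obtained by base change from a smooth scheme over one of the $X_\alpha$. For every system $(F_\alpha)$, the map
\[\colim_\alpha\,(F_\alpha)_{Y_\alpha}|_Y\to(\colim_\alpha\pi_\alpha^*F_\alpha)_Y\]
is an equivalence in $\D(Y)$.
\end{lem}
\begin{proof}
The diagonal is cofinal among the pairs $\alpha\leq\beta$. So we may assume that all the $F_\alpha$ are pulled back from one object $F_0$ over $X_0$. Both sides commute with colimits in $F_0$, so we may take $F_0=\Zh[Z]$ with $Z$ weakly étale over $\A^n_{X_0}$. Write $Z_{/Y}$ for the sheaf $\Hom_{X_0}(-,Z)$ on $Y_\proet$. It suffices to show that
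\[\colim_\alpha(Z_{/Y_\alpha})|_Y\to Z_{/Y}\]
is an isomorphism of sheaves of sets. For $Z=\A^n$, all these sheaves come from the étale site, where the statement is the usual limit formula for the structure sheaf. In general, $(Z_{/Y_\alpha})|_Y\to Z_{/Y}$ is a base change of the corresponding map for $\A^n$. Indeed, over a section $W\to\A^n$ with $W\in(Y_\alpha)_\proet$, both sides are represented by $Y\times_{Y_\alpha}W\times_{\A^n}Z$. Colimits of sheaves are universal, so we are done.
\end{proof}

\subsection{The \texorpdfstring{$\A^1$}{A1}-localization}\label{ss:A1}
Call $F\in\scal(X)$ \emph{negligible} if all the $F_Y$ are, that is, if $F$ is a $\rho A$-module. Call it \emph{almost $\A^1$-invariant} if $F\to\iHom(\Zh[\A^1],F)$ has negligible cone. A \emph{contraction} of $F$ is a map $\Zh[\A^1]\otimes F\to F$ that restricts to zero at $0$ and to the identity at $1$. An object with a contraction is killed by $\LA$.

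\begin{lem}\label{lem:ASW}
The functor $\LA$ kills negligible objects.
\end{lem}
\begin{proof}
As $\LA$ is monoidal, it suffices to treat $\rho A$. Consider the sheaf of rings
\[\mathbb{W}\colon Y\mapsto\prod_\ell\lim_rW_r\bigl(\HH^0(Y_{\F_\ell},\mathcal{O})\bigr),\]
formed with $\ell$-typical Witt vectors. On each small site it is a limit of torsion étale sheaves, so it lies in $\scal(X)$. The Artin--Schreier--Witt sequences have surjective transition maps. In the limit they give an exact sequence $0\to\rho A\to\mathbb{W}\to\mathbb{W}\to0$ of $\Zh$-modules. Multiplication by the Teichmüller lift of the coordinate of $\A^1$ is a contraction of $\mathbb{W}$.
\end{proof}

\begin{prop}\label{prop:A1}
If $F$ is almost $\A^1$-invariant, then $\LA F=\iHom(\rho I,F)$, and $F\to\LA F$ is an almost equivalence. In particular, $\iota L=\iHom(\rho I,\rho L)$. The functor $\iota$ commutes with limits and with proper direct images, and it is fully faithful on $\D(X)_\circ$.
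\end{prop}
\begin{proof}
The fiber of $F\to\iHom(\rho I,F)$ is a $\rho A$-module, so $\LA$ inverts this map. Its target is $\A^1$-invariant, because $\iHom(\rho I,-)$ kills negligible objects and commutes with $\iHom(\Zh[\A^1],-)$. This applies to $\rho L$ by Lemma~\ref{lem:A1P1}. The functor $\rho$ commutes with limits and proper direct images, by Lemma~\ref{lem:res} and Recollection~\ref{rec:solid}(4). Hence so does $\iota$. Finally,
\[\map(\iota L',\iota L)=\map(\rho(I\otimes L'),\rho L)=\map(I\otimes L',L).\qedhere\]
\end{proof}

Put $\Sing F=\colim_{[n]}\iHom(\Zh[\Delta^n],F)$, where $\Delta^\bullet$ is the algebraic simplex.

\begin{cor}\label{cor:sing}
Let $X$ be of finite type over $\Z$ or over a field. For every $F\in\scal(X)$ there is a natural almost equivalence $\Sing F\to\LA F$. For $Y$ smooth over $X$, the functor $\ecal(X)\to\D(Y)$, $F\mapsto I\otimes F_Y$, commutes with colimits.
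\end{cor}
\begin{proof}
The usual homotopies \cite[\S2.3]{MV} show that $\LA$ inverts $F\to\Sing F$ and that $\Sing$ inverts $F\to\iHom(\Zh[\A^1],F)$. By Proposition~\ref{prop:push}(2), the functor $\iHom(\Zh[\A^1],-)$ commutes with colimits up to almost equivalence. So $\Sing F$ is almost $\A^1$-invariant, and so is any colimit of $\A^1$-invariant objects. Apply Proposition~\ref{prop:A1}.
\end{proof}

\subsection{The loop functor}\label{ss:loop}

\begin{prop}\label{prop:loop}
The endofunctor $\Omega$ of $\scal(X)$ commutes with colimits, with $-\otimes\rho L$ for every $L\in\D(X)$, and with $\LA$. Consequently its restriction to $\ecal(X)$ commutes with colimits and with $-\otimes\iota L$. In $\ecal(X)$ we have
\[\Omega\un\simeq\iota I(-1)[-2],\qquad\Omega^\infty\Sigma^\infty F\simeq\colim_m\Omega^m(T^m\otimes F).\]
\end{prop}
\begin{proof}
The functor $\Omega$ is a summand of $\iHom(\Zh[\PP^1],-)$. So the first two commutations follow from Lemma~\ref{lem:res} and Proposition~\ref{prop:push}(1). Clearly $\Omega$ preserves $\A^1$-invariant objects. The kernel of $\LA$ is generated under colimits by the objects $F\otimes(\Zh[\A^1]/\Zh[\{0\}])$, which have contractions given by multiplication on $\A^1$. A contraction of $G$ induces a contraction
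\[\Zh[\A^1]\otimes\Omega G\to\Omega(\Zh[\A^1]\otimes G)\to\Omega G .\]
Hence $\Omega$ preserves the kernel of $\LA$, and so commutes with $\LA$. The first formula now follows from Lemma~\ref{lem:A1P1}(2). The second holds because $\Omega$ commutes with sequential colimits.
\end{proof}

\begin{prop}\label{prop:BC}
For every morphism $f\colon X'\to X$, the exchange map $f^*\Omega\to\Omega f^*$ of functors $\ecal(X)\to\ecal(X')$ is an equivalence.
\end{prop}
\begin{proof}
For smooth $f$ this follows from the smooth projection formula. We may thus assume that $X$ and $X'$ are affine.

Let $f=i$ be a finitely presented closed immersion with complement $j$. By localization, it suffices to evaluate on objects $j_\sharp j^*F$ and $i_*G$. We have $j_\sharp j^*F=F\otimes\iota(j_!\Zh)$. So $\Omega j_\sharp j^*F=j_\sharp j^*\Omega F$ by Proposition~\ref{prop:loop}, and both sides of the exchange map vanish. On $i_*G$ both sides identify with $\Omega G$, since $\Omega i_*=i_*\Omega$ by adjunction and $i_*$ is fully faithful. By composition, the result holds for all finitely presented $f$.

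In general, write $X'=\lim X_\alpha$ with $f_\alpha\colon X_\alpha\to X$ affine and finitely presented. For $F\in\scal(X)$, factor the exchange map in $\scal(X')$ as
\[f^*\Omega F\to\colim_\alpha\pi_\alpha^*\Omega f_\alpha^*F\to\Omega f^*F .\]
The first map is inverted by $\LA$, by the case already treated. The second is an equivalence. To see this, restrict it to a smooth $X'$-scheme $Y$. Apply Lemma~\ref{lem:cont} to the system $(\Omega f_\alpha^*F)$ over $Y$ and to the system $(f_\alpha^*F)$ over $\PP^1_Y$. The claim becomes the fact that direct image along $\PP^1_Y\to Y$ commutes with base change and colimits.
\end{proof}

\section{Comparison with Voevodsky motives.}
We collect the facts we need about rational motives in \S\ref{ss:V}. In \S\ref{ss:point} we compute the stabilization of a solid sheaf at a point of the base. In \S\ref{ss:weights} we deduce from weights that rational motivic cohomology survives solidification.

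\subsection{Recollections on rational motives}\label{ss:V}
Let $K$ be a perfect field and let $\Sch_K$ be the category of separated $K$-schemes of finite type. Presheaves on $\Sm_K$ or $\Sch_K$ take values in $\D(\Q)$. We use $T$, $\Omega$ and $\Sing$ for them as well. The category $\DM_\et(K,\Q)$ consists of $\Omega$-spectra of $\A^1$-invariant étale sheaves on $\Sm_K$.

\begin{rec}\label{rec:V}
\begin{enumerate}
\item A presheaf is an étale sheaf if and only if it satisfies Nisnevich excision and finite Galois descent \cite[Theorem~3.3.23]{CD19}. These conditions are stable under colimits. So the $\Omega$-spectrum associated with a prespectrum $(G_m)$ of étale sheaves has terms $\Sing\colim_m\Omega^mG_{m+a}$, for $a\geq0$.
\item The category $\DM_\et(K,\Q)$ is Voevodsky's stable category \cite[Theorems~16.1.4 and~16.2.18]{CD19}. By cancellation \cite{Voe10}, his effective category $\DM^\eff(K,\Q)$ is a full subcategory of it. Forgetting transfers identifies $\DM^\eff(K,\Q)$ with the $\A^1$-invariant étale sheaves that invert relative Frobenius maps; see \cite[Théorème~B.1]{AyoH} in characteristic zero, where the condition is empty, and \cite{Vez} otherwise. For such a sheaf $H$, the map $H\to\Omega^\infty\Sigma^\infty H$ is therefore an equivalence.
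\item The motives of smooth projective varieties generate the compact objects of $\DM^\eff(K,\Q)$ as a thick subcategory \cite{Voe00,Bon}. In particular, the compact objects of $\DM_\et(K,\Q)$ are dualizable.
\end{enumerate}
\end{rec}

\begin{lem}\label{lem:h}
Let $P$ be a presheaf on $\Sch_K$ whose cohomology presheaves vanish $h$-locally. Then $\Sigma^\infty(P|_{\Sm_K})=0$ in $\DM_\et(K,\Q)$.
\end{lem}
\begin{proof}
For $E\in\DM_\et(K,\Q)$, the presheaf $\underline E\colon Y\mapsto\map(\un_Y,E|_Y)$ on $\Sch_K$ is an $h$-hypersheaf \cite[Theorems~14.3.4 and~16.2.18]{CD19}. By \cite{dJ}, smooth schemes form a basis of the $h$-topology. A hypersheaf is right Kan extended from any basis \cite[Theorem~A.6]{Aok}. Hence $\map(\Sigma^\infty(P|_{\Sm_K}),E)=\map(P,\underline E)=0$.
\end{proof}

\subsection{Stabilization at a point}\label{ss:point}
Sections of solid sheaves do not commute with limits of schemes. We therefore treat a point as a pro-scheme.

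\begin{constr}\label{constr}
Let $X$ be of finite type over $\Z$ or over a field. Let $(S_\alpha)$ be a cofiltered diagram of affine schemes of finite type over $X$, whose limit is the spectrum of a perfect field $K$. Fix a $w$-contractible affine $W\in X_\proet$. For $g\colon Y\to X$ of finite type and $G\in\D(Y)$, put
\[\omega(Y,G)=\Gamma(W,I\otimes g_*G)\otimes\Q .\]
This functor of $G$ kills negligible complexes, and it commutes with colimits by Proposition~\ref{prop:push}(2). For a system $F=(F_\alpha\in\scal(S_\alpha))$, define a presheaf on $\Sm_K$ by
\[\gamma F(Y)=\colim_\alpha\omega\bigl(Y_\alpha,(F_\alpha)_{Y_\alpha}\bigr),\]
where $Y_\alpha\to S_\alpha$ are smooth models of $Y$.
\end{constr}

Nisnevich squares and Galois covers spread out, so $\gamma F$ is an étale sheaf. Apply operations to systems termwise. By Lemma~\ref{lem:res}, the functor $\gamma$ commutes with colimits, with $\Omega$ and with $\Sing$. By Corollary~\ref{cor:sing}, we have $\gamma\LA\simeq\Sing\gamma$. An object over $X$ defines a system by pullback.

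\begin{prop}\label{prop:point}
Let $L\in\D(X)$ and $\hcal=\gamma(\iota L)$. The $\Omega$-spectrum with terms $\gamma\,\Omega^\infty\Sigma^\infty(T^a\otimes\iota L)$, for $a\geq0$, is $\Sigma^\infty\hcal$. The map $\gamma(\iota L)\to\gamma\,\Omega^\infty\Sigma^\infty\iota L$ is an equivalence.
\end{prop}
\begin{proof}
The sheaves $G_m=\gamma(T^m\otimes\rho L)$ form a prespectrum with $G_0=\hcal$. By Proposition~\ref{prop:loop},
\[\gamma\,\Omega^\infty\Sigma^\infty(T^a\otimes\iota L)=\Sing\colim_m\Omega^mG_{m+a}.\]
So the $\Omega$-spectrum in the statement is the one associated with $(G_m)$. For the first claim, it suffices to prove that $\Sigma^\infty$ inverts each map $T^m\otimes\hcal\to G_m$.

Let $Z=(\PP^1_\Z)^m$. The map in question is a summand of the restriction to $\Sm_K$ of the following map of presheaves on $\Sch_K$:
\begin{equation}\label{eq:h}
\Q[Z(Y)]\otimes\colim_\alpha\omega(Y_\alpha,L)\longrightarrow\colim_\alpha\omega\bigl(Y_\alpha,\Zh[Z_{/Y_\alpha}]\otimes L\bigr).
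\end{equation}
Here $Z_{/Y_\alpha}$ is the sheaf of maps to $Z$, which comes from the small étale site of $Y_\alpha$. By Lemma~\ref{lem:h}, it is enough to show that \eqref{eq:h} is $h$-locally bijective on cohomology.

The sheaf $Z_{/Y_\alpha}$ is the filtered union of the images $\fcal$ of maps $U\to Z_{/Y_\alpha}$, with $U$ affine and étale over $Y_\alpha$. On an integral scheme $Y'$, the constant sheaf with value $Z(Y')$ is a subsheaf of $Z_{/Y'}$, because $Z$ is separated. We claim:
\begin{quote}
$(*)$ For each such $\fcal$ there is a finite, jointly surjective family of proper maps $Y'\to Y_\alpha$, with $Y'$ integral, such that $\fcal|_{Y'}\to Z_{/Y'}$ factors through the constant sheaf $Z(Y')$.
\end{quote}
Let $\eta$ be a generic point of $Y_\alpha$. Choose a finite extension $\kappa$ of its residue field that splits $U_\eta$. The map $U\to Z$ then gives points $z_1,\dots,z_r\in Z(\kappa)$. Let $Y'$ be the normalization in $\kappa$ of the closure of the image of $\Spec\kappa\to Y_\alpha\times Z^r$. It is proper over $Y_\alpha$, and each $z_i$ extends to $Y'$. The connected components of $U_{Y'}$ are integral. On each of them the map to $Z$ agrees with some $z_i$ generically, hence everywhere. This proves $(*)$. The base changes of the $Y'$ to $K$ form an $h$-cover of $Y$.

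Since $\omega$ commutes with colimits, a cohomology class on the right of \eqref{eq:h} comes from $\omega(Y_\alpha,\Zh[\fcal]\otimes L)$ for some $\alpha$ and $\fcal$. By $(*)$, its pullback to each $Y'$ comes from $\Q[Z(Y')]\otimes\omega(Y',L)$. This is local surjectivity.

Now take a class on the left that maps to zero. It comes from $\Q[\Sigma]\otimes\omega(Y_\alpha,L)$, for a finite set $\Sigma\subseteq Z(Y_\alpha)$. After increasing $\alpha$, it dies in $\omega(Y_\alpha,\Zh[\fcal]\otimes L)$ for some $\fcal$ containing $\Sigma$. For $Y'$ as in $(*)$, the restriction $\Sigma\to Z(Y')$ factors through $\fcal|_{Y'}$. So the class dies in $\Q[Z(Y')]\otimes\omega(Y',L)$. This is local injectivity, and the first claim is proved.

The étale sheaf $\hcal$ is $\A^1$-invariant. It inverts finite universal homeomorphisms, since these spread out and induce equivalences of pro-étale topoi \cite[Lemma~5.4.2]{BS}. The second claim thus follows from the first and Recollection~\ref{rec:V}(2).
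\end{proof}

For the rest of this section, $k$ is an algebraically closed field of characteristic $p\geq0$, and $\Lambda=\Lambda^{(p)}$ is a $\Q$-algebra. Put $\Lambda_0=\Lambda(*)$ and $\hcal(Y)=\Gamma(Y_\proet,\Lambda)$. The symmetric monoidal functor $\nu^*\colon\DM_\et(k,\Q)\to\ccal(k,\Lambda)$ sends the motive of $Y$ to $\Sigma^\infty\Lambda[Y]$.

\begin{thm}\label{thm:cover}
For $M\in\DM_\et(k,\Q)$, the natural map $M\otimes\Sigma^\infty\hcal\to\nu_*\nu^*M$ is an equivalence.
\end{thm}
\begin{proof}
Take $X=S_\alpha=W=\Spec k$ in Construction~\ref{constr}. Here $I=\Zh^{(p)}$, so $\gamma F(Y)=\Gamma(Y,F)$ for every $\Lambda$-module $F$. Hence $\nu_*$ is given by applying $\gamma$ to the terms of an $\Omega$-spectrum. Proposition~\ref{prop:point} with $L=\Lambda$ is then the case $M=\un$. The case of dualizable $M$ follows formally. Finally, $\nu_*$ commutes with colimits by Corollary~\ref{cor:sing} and Proposition~\ref{prop:loop}, and dualizable objects generate $\DM_\et(k,\Q)$.
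\end{proof}

\subsection{Weights}\label{ss:weights}
Let $K\subseteq k$ be the perfect closure of a finitely generated subfield, and let $G=\Aut(k/K)$, viewed as an abstract group. Let $\wcal_0$ be the class of $\Lambda_0[G]$-modules $V$ such that, for all $\sigma\in G$ and $v\in V$, we have $(\sigma^n-1)^nv=0$ for some $n\geq1$. Let $\wcal_+$ be the class of modules with no nonzero subquotient in $\wcal_0$. Both classes are closed under subquotients, extensions and direct sums. Every map from a module in $\wcal_+$ to a module in $\wcal_0$ is zero.

Let $\hcal^0$ be the constant étale sheaf $Y\mapsto\Lambda_0^{\pi_0(Y)}$ on $\Sm_k$, and let $\hcal^+$ be the cone of $\hcal^0\to\hcal$.

\begin{lem}\label{lem:weights}
For $Y$ smooth over $K$, the module $\hcal^0(Y_k)$ lies in $\wcal_0$, and the cohomology groups of $\hcal^+(Y_k)$ lie in $\wcal_+$.
\end{lem}
\begin{proof}
The first claim holds because $G$ acts through a finite quotient. By Recollection~\ref{rec:V}(2), the presheaf $Y\mapsto\hcal^+(Y_k)$ is a $\Lambda_0[G]$-module in $\DM^\eff(K,\Q)$. By Recollection~\ref{rec:V}(3), we may thus assume that $Y$ is projective.

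The rank of $\HH^i(Y_k,\Z_\ell)$ is independent of $\ell\neq p$, and this group is torsion-free for almost all $\ell$ by Gabber's theorem \cite{Gab}. So $H^i=\prod_{\ell\neq p}\HH^i(Y_k,\Z_\ell)$ is the sum of a finite group and a finite free $\Zh^{(p)}$-module. The projection formula of Proposition~\ref{prop:push} then gives $\HH^i(Y_k,\Lambda)=H^i\otimes_{\Zh}\Lambda_0$. For $i=0$ this is $\hcal^0(Y_k)$. We must show that it lies in $\wcal_+$ for $i>0$.

Spread $Y$ out to a smooth projective scheme over a normal finitely generated domain whose fraction field has perfect closure $K$. Choose a closed point, with residue field of cardinality $q$ and characteristic $r$. Let $\sigma\in G$ lift a geometric Frobenius element at this point. By smooth and proper base change and \cite{Del}, the characteristic polynomial $P$ of $\sigma$ on $\HH^i(Y_k,\Q_\ell)$ lies in $\Z[t]$ and is independent of $\ell\neq r$. Its roots have absolute value $q^{i/2}>1$. By the previous paragraph, $(1-e_r)P(\sigma)$ kills $\HH^i(Y_k,\Lambda)$.

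Let $V\in\wcal_0$ be a subquotient of $\HH^i(Y_k,\Lambda)$. Since $P$ is coprime to every $t^n-1$ in $\Q[t]$, the operator $P(\sigma)$ is injective on $V$. Thus $(1-e_r)V=0$. If $p>0$, then $r=p$ and $e_r$ acts by zero, so $V=0$. If $p=0$, we get $V=0$ by using two closed points of different characteristics.
\end{proof}

\begin{thm}\label{thm:faithful}
For $M,M'\in\DM_\et(k,\Q)$ with $M'$ compact, the map
\[\Hom(M',M)\otimes_\Q\Lambda_0\to\Hom(\nu^*M',\nu^*M)\]
is injective. In particular, $\nu^*$ is conservative if $\Lambda\neq0$.
\end{thm}
\begin{proof}
By duality we may assume that $M'=\un$. For a presheaf $P$ on $\Sm_k$, put $\Phi(P)=\map(\un,M\otimes\Sigma^\infty P)$. This functor commutes with colimits. By Theorem~\ref{thm:cover}, we must show that $\HH^0\Phi(\hcal^0)\to\HH^0\Phi(\hcal)$ is injective.

For $K\subseteq k$ as above, let $u_*P$ be the presheaf $Y\mapsto P(Y_k)$ on $\Sm_K$, and let $u^*$ be the left adjoint of $u_*$. Since $\Sm_k$ is the filtered colimit of the $\Sm_K$, we have $P=\colim_Ku^*u_*P$. So it suffices to fix $K$, put $\Psi=\Phi u^*$, and show that the boundary map
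\[\partial\colon\HH^{-1}\Psi(u_*\hcal^+)\to\HH^0\Psi(u_*\hcal^0)\]
vanishes. The sequence $u_*\hcal^0\to u_*\hcal\to u_*\hcal^+$ is one of presheaves of $\Lambda_0[G]$-modules. So $\partial$ is $\Lambda_0[G]$-linear, by functoriality of $\Psi$ alone.

By the bar resolution, a presheaf $P$ of complexes of $\Lambda_0[G]$-modules is a colimit of presheaves $P(Y')\otimes_\Q\Q[Y]$. The functor $\Psi$ sends such a presheaf to $P(Y')\otimes_\Q\Psi(\Q[Y])$, which is a sum of shifts of $P(Y')$. Complexes with cohomology in $\wcal_0$ are closed under shifts and colimits, and the same holds for $\wcal_+$. By Lemma~\ref{lem:weights}, the source of $\partial$ therefore lies in $\wcal_+$ and its target in $\wcal_0$. Hence $\partial=0$.
\end{proof}

\section{The rigidity theorem.}
We prove the three parts of Theorem~\ref{A} in \S\S\ref{ss:loc}, \ref{ss:ff} and \ref{ss:es}. All the comparison functors are $\D(X)$-linear, and passing to $\Lambda$-modules preserves equivalences and fully faithful functors. For the first two parts we may therefore take $\Lambda=\Zh$.

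\subsection{Rigidity after localization}\label{ss:loc}
By Lemmas~\ref{lem:I} and~\ref{lem:ASW}, the object $\Omega\un=\iota I(-1)[-2]$ of $\ecal(X)$ is invertible. The evaluation map $T\otimes\Omega\un\to\un$ thus corresponds to a map
\[\tau\colon T\to\iota I(1)[2],\]
which is pulled back from $\Spec\Z$. We write $\ecal(X)[\tau^{-1}]$ and $\ccal(X)[\tau^{-1}]$ for the localizations at all the maps $\tau\otimes M$. Lemma~\ref{lem:cone} identifies them with the categories of solid motives of \cite{RTW}.

\begin{thm}\label{thm:localized}
For all $X$ and $\Lambda$, the functors
\[\D(X,\Lambda)^\bs_\circ\to\ecal(X,\Lambda)[\tau^{-1}]\to\ccal(X,\Lambda)[\tau^{-1}]\]
are equivalences.
\end{thm}
\begin{proof}
The object $T$ is invertible in $\ecal(X)[\tau^{-1}]$. So the last two categories have the same universal property.

An object $F\in\ecal(X)$ is local if and only if $F\to\iHom(T\otimes\Omega\un,F)$ is an equivalence. As $\Omega\un$ is invertible, this means that $\Omega\un\otimes F\to\Omega F$ is an equivalence. By Proposition~\ref{prop:loop}, every $\iota L$ is local. The first functor is thus fully faithful by Proposition~\ref{prop:A1}.

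Its target is generated under colimits by the objects $q_\sharp j_\sharp\iota L$, where $\A^n_X\xrightarrow{j}\PP^n_X\xrightarrow{q}X$ are the standard maps and $L\in\D(\A^n_X)$. By \cite[Proposition~3.3.2]{RTW} and the invertibility of $T$, the categories $\ecal(-)[\tau^{-1}]$ form a qcqs motivic coefficient system. Ambidexterity \cite[Corollary~2.4.10]{RTW} identifies $q_\sharp$ with $q_*$ twisted by the Thom object of the bundle of differentials. That bundle is trivial on $\A^n$, so
\[q_\sharp j_\sharp\iota L\simeq q_*j_\sharp(T^n\otimes\iota L)\simeq q_*\iota\bigl(j_!L\otimes I(n)[2n]\bigr).\]
This lies in the image of $\iota$, by Proposition~\ref{prop:A1}.
\end{proof}

\begin{lem}\label{lem:cone}
The cone of $\tau$ is $\Q$-linear, and $\tau$ identifies with the completion map $T\to\lim_nT/n$ in $\ecal(X)$. Consequently $\ecal(X,\Lambda)[\tau^{-1}]=\DM^\eff(X,\Lambda)^\bs$.
\end{lem}
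\begin{proof}
We show that $\tau\otimes\Z/\ell$ is invertible for each prime $\ell$. Since $\iota I=\un$ and $I\otimes\Z/\ell=j_{\ell!}\Z/\ell$, we may assume that $\ell$ is invertible on $X$. By torsion rigidity \cite[Proposition~3.2.7]{RTW}, every $\Z/\ell$-module in $\ecal(X)$ is then in the image of $\iota$, hence local. The cone of $\tau\otimes\Z/\ell$ is both local and killed by the localization, so it is zero.

Since $\iota$ commutes with limits, $\un$ and $\iota I(1)$ are complete. This gives the description of $\tau$. By \cite[Definition~3.3.3]{RTW}, the category $\DM^\eff(X,\Lambda)^\bs$ is the monoidal localization at $\Zh[\Gm]\to\lim_n\Z/n[\Gm]$. As $\Zh[\Gm]=\un\oplus T[-1]$, this map is $\mathrm{id}\oplus\tau[-1]$.
\end{proof}

We accordingly put $\DM(X,\Lambda)^\bs=\ccal(X,\Lambda)[\tau^{-1}]$. Under the invertibility hypothesis of \cite{RTW}, this is the category defined there, by \cite[Remark~3.3.5]{RTW}.

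\begin{cor}\label{cor:six}
On all qcqs schemes, the categories $\D(-,\Lambda)^\bs_\circ$ carry the six operations, with exceptional functors for finitely presented maps. There is a symmetric monoidal realization $\DM_\et(X,\Z)\to\D(X,\Lambda)^\bs_\circ$ that commutes with colimits and pullbacks.
\end{cor}
\begin{proof}
A qcqs motivic coefficient system has these operations \cite[Theorem~2.5.4]{RTW}. The realization is $\nu^*$ followed by the localization.
\end{proof}

\subsection{Full faithfulness before localization}\label{ss:ff}

\begin{thm}\label{thm:ff}
For all $X$ and $\Lambda$, the functors from $\D(X,\Lambda)^\bs_\circ$ to $\ecal(X,\Lambda)$ and to $\ccal(X,\Lambda)$ are fully faithful.
\end{thm}
\begin{proof}
The first functor is treated in Proposition~\ref{prop:A1}. For the second, we show that $\iota L\to\Omega^\infty\Sigma^\infty\iota L$ is an equivalence for all $L\in\D(X)$. By Proposition~\ref{prop:loop}, its cone is $N\otimes\iota L$, where
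\[N=\operatorname{cofib}\bigl(\un\to\colim_m\Omega^mT^m\bigr)\in\ecal(X).\]
By Proposition~\ref{prop:BC}, the formation of $N$ commutes with all pullbacks. It thus suffices to prove that $N=0$ over $\Spec\Z$. Note that $N$ is $\Q$-linear: by Lemma~\ref{lem:cone}, the functor $T\otimes-$ is an equivalence on $\Z/\ell$-modules, so $N/\ell=0$.

Let $B$ be $\Spec\F_p$ or $\Spec\Z$, and let $Y$ be a smooth affine $B$-scheme. Define $\theta\colon\ecal(Y)\to\D(Y)$ by $\theta F=I\otimes F_Y$. This functor commutes with colimits by Corollary~\ref{cor:sing}. As $Y$ varies, these functors detect the vanishing of an object of $\ecal(B)$, by Lemma~\ref{lem:ASW}.

\medskip\noindent\emph{Step 1: the coniveau filtration.}
For $y\in Y$ put $P_y=\colim_Vv_*v^!N\in\ecal(Y)$, where $v\colon V\to Y$ runs through the nonempty affine open subschemes of $\overline{\{y\}}$. Filter $N$ by codimension of support, as in \cite{BO}. The $c$-th step is the colimit of the $i_*i^!N$ over the closed immersions $i$ of codimension at least $c$. By localization, the $c$-th graded piece is the sum of the $P_y$ over the points $y$ of codimension $c$. So $\theta N$ is a finite extension of sums of the objects $\theta P_y$.

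\medskip\noindent\emph{Step 2: if $y$ lies over the generic point of $B$, then $\theta P_y=0$.}
For small $V$, the scheme $V$ is smooth over $B$ and has trivial normal bundle in $Y$, say of rank $c$. By purity,
\[\theta P_y=\colim_VI\otimes v_*\bigl((\Omega^cN)_V\bigr).\]
We apply Construction~\ref{constr} over the base $Y$, with $K$ the perfect closure of the residue field of $y$. In characteristic zero, the $S_\alpha$ are the schemes $V$. In characteristic $p$, they are the $Y$-schemes $V\xrightarrow{\phi^r}V\to Y$, where $\phi$ is the absolute Frobenius and $r\geq0$.

The Frobenius twists do not change the colimit, because $\Omega^cN\to\phi_*\Omega^cN$ is an equivalence. Indeed, $\Omega^cN$ is the cone of $\iota I(-c)[-2c]\to\Omega^\infty T^{-c}$. For the first term, use the topological invariance of the pro-étale topos. For the second, it suffices to see that $\un\to\phi_*\un$ is invertible in $\ccal(V)$. This holds in $\mathrm{SH}(V)[1/p]$ by \cite[Theorem~2.1.1]{EK}. The functor $\mathrm{SH}\to\ccal$ of \cite[Remark~2.4.9]{RTW} commutes with projective direct images, by localization and ambidexterity. Finally, $p$ is invertible in $\ccal(V)$ by Lemma~\ref{lem:ASW}.

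Since $N$ is $\Q$-linear, it follows that $\Gamma(W,\theta P_y)=(\Omega^c\gamma N)(\Spec K)$ for every $w$-contractible affine $W\in Y_\proet$. But $\gamma N=0$ by Proposition~\ref{prop:point}. Hence $\theta P_y=0$.

\medskip\noindent\emph{Step 3: conclusion.}
For $B=\Spec\F_p$, Steps 1 and 2 give $N=0$. Now let $B=\Spec\Z$, and let $j_n$ be the open immersion obtained by inverting the integer $n$. Each $\theta P_y$ is either zero or supported on one closed fiber. In both cases it is killed by the functor $\colim_nI\otimes j_{n*}j_n^*$. This functor commutes with colimits by Proposition~\ref{prop:push}(2), so it kills $\theta N$. As $Y$ is arbitrary, $\colim_nj_{n*}j_n^*N=0$ in $\ecal(\Spec\Z)$. Localization now gives
\[N\simeq\bigoplus_pi_{p*}i_p^!N .\]
Applying $i_p^*$, we find $i_p^!N\simeq i_p^*N$. This is the object $N$ over $\F_p$, which is zero. So $N=0$.
\end{proof}

\subsection{Essential surjectivity}\label{ss:es}

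\begin{thm}\label{thm:criterion}
For any $X$ and $\Lambda$, the following are equivalent.
\begin{enumerate}
\item The functor $\D(X,\Lambda)^\bs_\circ\to\ecal(X,\Lambda)$ is an equivalence.
\item The functor $\Sigma^\infty\colon\ecal(X,\Lambda)\to\ccal(X,\Lambda)$ is an equivalence.
\item The functor $\D(X,\Lambda)^\bs_\circ\to\ccal(X,\Lambda)$ is an equivalence.
\item For every residue characteristic $p\geq0$ of $X$, the ring $\Lambda^{(p)}$ is killed by a positive integer.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:localized}, condition (1) says that $\tau$ is invertible in $\ecal(X,\Lambda)$, and (3) says that it is invertible in $\ccal(X,\Lambda)$. So (1) implies (3). Condition (2) says that $T$ is invertible in $\ecal(X,\Lambda)$, that is, that its evaluation map is an equivalence. By Proposition~\ref{prop:loop}, this map is an invertible twist of $\tau\otimes\Lambda$. So (1) and (2) are equivalent.

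Assume (4), with $X$ nonempty. If $X$ has a point of characteristic zero, or two points of different characteristics, then $\Lambda$ is killed by a positive integer. Otherwise all points have the same characteristic $p>0$, and $I\otimes\Lambda=\Lambda^{(p)}$. In both cases the unit of $\ecal(X,\Lambda)$ is killed by a positive integer. As the cone of $\tau$ is $\Q$-linear, (1) holds.

Finally, suppose that (3) holds and that (4) fails at a point $x$ of characteristic $p$. Then $\Lambda'=\Lambda^{(p)}\otimes\Q$ is a nonzero ring. Choose an algebraically closed extension $k$ of the residue field of $x$ that is not algebraic over a finite field. The map $\tau$ remains invertible in $\ccal(k,\Lambda')$. So this category is $\D(k,\Lambda')^\bs$, and $\nu^*\Q(1)$ corresponds to $I(1)\otimes\Lambda'\simeq\Lambda'$. Since $\Spec k$ is $w$-contractible,
\[\Hom(\un,\nu^*\Q(1)[1])=\HH^1((\Spec k)_\proet,\Lambda')=0 .\]
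By Theorem~\ref{thm:faithful}, this group contains
\[\Hom(\un,\Q(1)[1])\otimes_\Q\Lambda'(*)=k^\times\otimes_\Z\Lambda'(*).\]
The latter is nonzero because $k^\times$ is not a torsion group. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:complete}
Let $\pcal$ be a nonempty set of primes invertible on a nonempty scheme $X$. Then $\un\to\lim_n\un/n$ is not an equivalence in $\D^{\A^1,\Gm}(\WSm_X,\Zh_\pcal)^\bs$.
\end{cor}
\begin{proof}
Otherwise all invertible objects would be complete. The cone of $\tau$ would then be both complete and $\Q$-linear, hence zero. This contradicts Theorem~\ref{thm:criterion}.
\end{proof}

\begin{cor}\label{cor:conservative}
If $X$ is noetherian of finite dimension, then $\nu^*\colon\DM_\et(X,\Z)\to\ccal(X)$ is conservative.
\end{cor}
\begin{proof}
Suppose that $\nu^*M=0$, and let $\ell$ be a prime. The motive $M/\ell$ vanishes on $X_{\F_\ell}$ by the Artin--Schreier sequence. On $X[1/\ell]$ it comes from a complex of $\Z/\ell$-modules on the small étale site \cite[Theorem~3.1]{BH}. Passing from such complexes to solid sheaves is conservative, so $M/\ell=0$ by Theorem~\ref{thm:ff} and localization. Thus $M$ is rational. Theorem~\ref{thm:faithful}, with $\Lambda=\Zh^{(p)}\otimes\Q$, shows that $M$ vanishes at every geometric point of characteristic $p\geq0$. Pullbacks to geometric points are jointly conservative on rational motives, by continuity and separatedness \cite[Proposition~4.3.17 and Theorem~14.3.3]{CD19}. So $M=0$.
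\end{proof}

\end{document}
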